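\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Qp}{\mathcal{Q}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\Hi}{\mathbf{Hi}}
\newcommand{\As}{\mathbf{As}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\ins}{\mathbin{\square}}
\newcommand{\Tt}{\mathfrak{t}}

\title{A Golod formula for operads on words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
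We determine, in all degrees, the homology of a large class of nonsymmetric operads. This
class contains all the operads $\Cl_\Sf$ obtained by Combe and Giraudo as quotients of cliff
operads whose range map starts with $0$. These operads are in general infinitely generated
and have nonhomogeneous relations. We show that their Poincar\'e series always satisfies
$G = x + t\,G\,P\bigl(G/(1 + tG), t\bigr)$, where $P$ is the Poincar\'e series of a small
complex built from the deletion of letters. It follows that finite generation implies finite
presentation for these operads, and that their Betti numbers can depend on the
characteristic. For the operads on $m$-Dyck paths, we obtain a minimal presentation and an
explicit algebraic Poincar\'e series for every $m$. This solves a problem and proves a
conjecture of Combe and Giraudo.
\end{abstract}

\maketitle

\section*{Introduction}
Once a family of combinatorial objects has received an operad structure, one looks for a
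presentation. Generators and relations are the first two terms of a longer sequence, the
homology of the operad, which goes on with the relations between relations and provides the
generators of the minimal model~\cite{Mar96}. For a Koszul operad, the homology is given by
the Koszul dual~\cite{GK94,LV12}. Beyond this case, complete computations are rare. The
resolutions coming from Gr\"obner bases~\cite{DK13} give in general only upper bounds. The
Hilbert series, which is algebraic when there is a finite Gr\"obner basis~\cite{KP15}, gives
only alternating sums.

Combe and Giraudo~\cite{CG21} constructed a hierarchy of operads lying well outside the
Koszul world. They attach an operad $\Cl_\delta$ to each unimodal sequence $\delta$ of
integers, and a quotient $\Cl_\Sf$ to each family $\Sf$ of words closed under a natural
deletion of letters. Their main examples live on permutations, $m$-increasing trees, and
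$m$-Dyck paths, and all three come from sequences with $\delta(1) = 0$. These examples have
infinitely many generators, and relations which are neither quadratic nor homogeneous. For the
operad $\Hi_\mathbf{m}$ on $m$-Dyck paths, Combe and Giraudo described the generators when
$m = 1$ and obtained the first numbers of relations by computer. They asked for the
generators when $m \geq 2$ and for the relations when $m \geq 1$, and they conjectured the
number of relations when $m = 1$.

We show that one equation governs the homology of every $\Cl_\Sf$ with $\delta(1) = 0$. Let
$G(x, t)$ count the homology by arity and degree. Then
\begin{equation*}
    G = x + t\,G\,P\left(\frac{G}{1 + tG}, t\right),
\end{equation*}
where $P$ counts the homology of an explicit complex indexed by subsets instead of trees,
whose differential only involves the deletion of one letter. The formula holds over any field
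and requires no finiteness, Koszulity, or Gr\"obner basis assumption. We prove it for a more
general class, the \emph{shifts} of \emph{concatenative} operads
(Theorem~\ref{thm:main}). It has the following consequences when $\delta(1) = 0$.
\begin{itemize}
    \item The operad $\Cl_\Sf$ has finitely many minimal relations if and only if it is
    finitely generated. In this case each homology space is finite-dimensional
    (Theorem~\ref{thm:finite}).
    \item The cohomology of any finite simplicial complex contributes to the homology of some
    finitely generated $\Cl_\Sf$ (Proposition~\ref{prop:universal}).
    \item For each $m$, the operad $\Hi_\mathbf{m}$ has an explicit minimal presentation and
    an algebraic Poincar\'e series (Theorems~\ref{thm:presentation} and~\ref{thm:dyck}). For
    $m = 1$, the homology is counted by the large Schr\"oder numbers, and its second term is
    the conjectured one (Theorem~\ref{thm:schroder}).
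\end{itemize}

The model for our equation is the formula of Golod~\cite{Gol62,Avr98}, which expresses the
Poincar\'e series of certain local rings through the homology of their Koszul complex. As for
these rings, the reason is that some products are boundaries in a coherent way. We also use the
product of planar trees of Loday and Ronco~\cite{LR98}, and our splitting argument is inspired
by their rigidity theorem~\cite{LR06}. The complex defining $P$ is the usual Koszul complex of
a module over the category of ordered sets and injections (see~\cite{SS17} for these modules,
and~\cite{CE17} for the unordered analogue of the complex).

Section~\ref{sec:preliminaries} gathers the background. The general formula is proved in
Section~\ref{sec:shifts} and applied to the quotients of cliff operads in
Section~\ref{sec:quotients}. Section~\ref{sec:examples} contains the explicit computations.

\subsubsection*{General notations and conventions}
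We set $[n] := \{1, \dots, n\}$. A word $w$ has length $\ell(w)$ and letters $w(1), \dots,
w(\ell(w))$. The ground field $\K$ is arbitrary. All operads $\Op$ are nonsymmetric, have
finite-dimensional components, and satisfy $\Op(0) = 0$ and $\Op(1) = \K 1$. The arity of $u$
is denoted by $|u|$. Tensor products of complexes follow the Koszul sign rule.

\section{Preliminaries} \label{sec:preliminaries}
We recall the definition of the homology of an operad, and the results of~\cite{CG21} that we
need.

\subsection{Homology of operads}

\subsubsection{Bar complex}
A \emph{tree} is a planar rooted tree whose vertices have at least two children. Leaves are
not counted as vertices, and $\bot$ is the tree with one leaf and no vertex. The \emph{bar
complex} $\BB(\Op)$ is spanned by the trees in which each vertex with $k$ children is labeled
by an element of $\Op(k)$, and whose vertices are totally ordered. These trees are linear in
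each label, and permuting the order multiplies a tree by the sign of the permutation. The
\emph{arity} of a tree is its number of leaves and its \emph{degree} is its number of vertices.

The differential $d$ is a sum over all vertices $v$ other than the root. If $v$ is the $k$-th
vertex, its term is $(-1)^{k - 1}$ times the tree obtained by contracting $v$ into its parent.
The two labels are composed, and the new vertex takes the place of the parent in the order.

\subsubsection{Poincar\'e series}
The \emph{Poincar\'e series} of a complex graded by arity and degree is $\sum_{k, n} h_{k, n}
t^k x^n$, where $h_{k, n}$ is the dimension of its homology in degree $k$ and arity $n$. We
write $H_k(\Op)$ for the homology of $\BB(\Op)$ and
\begin{equation}
    G(x, t) = x + t\,G_1(x) + t^2 G_2(x) + \cdots
\end{equation}
for its Poincar\'e series. For $k \geq 1$, $H_k(\Op)$ is the space of generators of degree
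$k - 1$ of the minimal model of $\Op$ \cite{Mar96,DK13}. In particular, $G_1$ counts the
elements of a minimal generating set. If $\mathcal{I}$ is the ideal of relations between such
generators, then $H_2(\Op) \simeq \mathcal{I} / \mathcal{I}^+$, where $\mathcal{I}^+$ is
spanned by the compositions, in either order, of an element of $\mathcal{I}$ and an element of
arity at least $2$. Minimal generating families of $\mathcal{I}$ are the lifts of the bases of
this quotient, so they are counted by $G_2$.

\subsection{Operads on words} \label{subsec:words}
The following facts are proved in~\cite[Sections 2, 3, and 4.2]{CG21}. They are stated there in
characteristic zero. All structure constants are integers and all changes of bases are
unitriangular, so they hold over any field.

\subsubsection{Cliffs}
For two words $u$ and $v$ on $\N$ and $i \in [\ell(u) + 1]$, let $u \ins_i v$ be the word
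obtained by inserting $v$ after the first $i - 1$ letters of $u$. The \emph{interstice operad}
has a basis $\E_w$ indexed by all words, with $|\E_w| = \ell(w) + 1$ and $\E_u \circ_i \E_v =
\E_{u \ins_i v}$.

A map $\delta : \N \setminus \{0\} \to \N$ is \emph{unimodal} if there are no $i < j < k$ with
$\delta(i) > \delta(j) < \delta(k)$. A \emph{$\delta$-cliff} is a word $w$ with $w(i) \leq
\delta(i)$ for all $i$. For $\delta$ unimodal, the operad $\Cl_\delta$ is a quotient of a
suboperad of the interstice operad. Its basis is formed by the $\E_w$ where $w$ is a
$\delta$-cliff. A composition of such elements is computed in the interstice operad, and is
replaced by $0$ if the resulting word is not a $\delta$-cliff.

\subsubsection{Quotients}
Let $\preccurlyeq$ be the componentwise order on the $\delta$-cliffs of a given length. A second
basis of $\Cl_\delta$ is defined by $\E_w = \sum_{w' \succcurlyeq w} \F_{w'}$. The
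\emph{reduction} $\mathrm{r}_\delta(w)$ of a word $w$ has letters $\min \{w(i), \delta(i)\}$. A
nonempty set $\Sf$ of $\delta$-cliffs is \emph{closed by subword reduction} if it contains the
reductions of all the subwords of its elements. The $\F_w$ with $w \notin \Sf$ then span an
ideal, and $\Cl_\Sf$ is the quotient by this ideal. We see $\Cl_\Sf$ as the space of finitely
supported functions on $\Sf$, so that $\F_w$ is the indicator of $w$ and $\E_w$ is the indicator
of $\{w' \in \Sf : w' \succcurlyeq w\}$.

\subsubsection{Hills}
A \emph{$\delta$-hill} is a weakly increasing $\delta$-cliff. When $\delta$ is weakly
increasing, the $\delta$-hills are closed by subword reduction and define an operad
$\Hi_\delta$. The $\E_w$ indexed by the $\delta$-hills form a basis of it, and
\begin{equation} \label{equ:hill_composition}
    \E_u \circ_i \E_v = \E_{\overline{u \ins_i v}},
    \qquad \mbox{where } \overline{w}(j) := \max \{w(1), \dots, w(j)\}.
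\end{equation}
For the map $\mathbf{m}(i) := (i - 1)m$, hills are in bijection with $m$-Dyck paths.

\section{Shifted operads and their homology} \label{sec:shifts}
We introduce here the operads to which our formula applies, and we prove it by decomposing their
bar complex in three ways.

\subsection{Concatenative operads and shifts}

\subsubsection{Concatenative operads}
An operad $\Qp$ is \emph{concatenative} if $u \circ_{|u|} v = v \circ_1 u$ for all homogeneous
$u$ and $v$. We denote this common value by $uv$. The operad axioms show that this product is
associative and that
\begin{equation} \label{equ:concatenation}
    (uv) \circ_i w = (u \circ_i w)\, v,
    \qquad
    (uv) \circ_{|u| - 1 + j} w = u\, (v \circ_j w),
    \qquad i \in [|u|], \enspace j \in [|v|].
\end{equation}
The interstice operad satisfies this condition, hence so do all the operads $\Cl_\Sf$. Other
examples come from the families of structures on ordered sets which can be restricted to
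subsets, such as permutations avoiding given patterns. Here $\Qp(n)$ is the space of functions
on the structures on $[n - 1]$. The function $f \circ_i g$ evaluates $g$ on the interval of
length $|g| - 1$ starting at $i$, evaluates $f$ on its complement, and multiplies the results.

\subsubsection{Shifts}
Let $\Qp$ be concatenative and $a \in \Qp(2)$. The \emph{shift} of $\Qp$ by $a$ is the graded
space $\Op$ with $\Op(1) := \K 1$ and $\Op(n) := \{\widehat{u} : u \in \Qp(n - 1)\}$ for $n \geq
2$, endowed with
\begin{equation} \label{equ:shift}
    \widehat{u} \circ_1 \widehat{v} := \widehat{v a u},
    \qquad
    \widehat{u} \circ_{i + 1} \widehat{v} := \widehat{u \circ_i (a v)},
    \qquad i \in [|u|].
\end{equation}
One may think of $\widehat{u}$ as $u$ preceded by a compulsory letter, which turns into $a$ when
it stops being first. The space $\Op(2)$ is spanned by $\mu := \widehat{1}$.

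\begin{Proposition} \label{prop:shift}
    The shift $\Op$ is a concatenative operad, and $\iota(\widehat{u}) := a u$ defines an operad
    morphism $\iota : \Op \to \Qp$.
\end{Proposition}
\begin{proof}
    By~\eqref{equ:concatenation}, $\iota$ commutes with the partial compositions. The operad
    axioms which do not involve the first input of the outer element $\widehat{u}$ then follow
    from those of $\Qp$. The remaining ones read
    \begin{gather*}
        w a (v a u) = (w a v) a u,
        \qquad
        (v a u) \circ_j (a w) = (v \circ_j (a w))\, a u,
        \\
        (v a u) \circ_{|v| + i} (a w) = v a\, (u \circ_i (a w)),
    \end{gather*}
    and hold by~\eqref{equ:concatenation}. Finally, $\widehat{u} \circ_{|u| + 1} \widehat{v} =
    \widehat{u a v} = \widehat{v} \circ_1 \widehat{u}$.
\end{proof}

\subsubsection{Koszul complex}
The \emph{Koszul complex} $\KK = \KK(\Qp, a)$ is spanned in arity $n$ by the pairs $(A, q)$,
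linear in $q$, where $A \subseteq [n - 1]$ and $q \in \Qp(n - \# A)$. Such a pair has degree
$\# A$. By writing $A_{<p}$ for the set of elements of $A$ smaller than $p$, we set
\begin{equation} \label{equ:koszul}
    d(A, q) := \sum_{p \in A} (-1)^{\# A_{<p}}
    \left(A \setminus \{p\}, \ q \circ_{p - \# A_{<p}} a\right).
\end{equation}
Since $a \circ_1 a = a \circ_2 a$, we have $d^2 = 0$. The set $A$ cuts $[n]$ into $n - \# A$
\emph{blocks}, one for each input of $q$, by putting $p$ and $p + 1$ together exactly when $p
\in A$. Each term of~\eqref{equ:koszul} splits one block in two. We denote the Poincar\'e series
of $\KK$ by
\begin{equation}
    P(z, t) = P_0(z) + t\,P_1(z) + \cdots,
\end{equation}
where $z$ records the arity.

\subsection{Two differential algebras}
Until the end of Section~\ref{sec:shifts}, $\Op$ is the shift of $\Qp$ by $a$, and $\BB :=
\BB(\Op)$.

\subsubsection{Trees with a base}
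Let $\NN$ be spanned by the expressions $q(c_1, \dots, c_j)$, where $j \geq 1$, $q \in \Qp(j)$,
and $c_1, \dots, c_j \in \BB$. We see them as trees standing on a \emph{base} labeled by $q$. The
base is not counted as a vertex, and the vertices are ordered by listing those of $c_1$, then
those of $c_2$, and so on. The differential is defined as for $\BB$, except that the roots of the
$c_i$ are now contracted too. They are contracted into the base by means of~$\iota$.

For $q \in \Qp(j)$, composing the labels of the bases defines a chain map $\NN^{\otimes j} \to
\NN$, denoted by $q(n_1, \dots, n_j)$. For $c \in \BB$, we set $[c] := 1(c) \in \NN$. The map
$\rho : \NN \to \BB$ sending $[c]$ to $c$, and vanishing when the base has arity at least $2$, is
a chain map.

\subsubsection{Products}
Let $\bot$ be the unit of a product $*$ on $\BB$ defined, for $c = p(c_0, \dots, c_k)$ and $c' =
p'(c'_0, \dots, c'_l)$, by
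\begin{equation}
    c * c' := p(c_0, \dots, c_k * c') + p'(c * c'_0, \dots, c'_l).
\end{equation}
In each term, the vertices of $c$ are listed before those of $c'$. Thus $c * c'$ is the sum over
all shuffles of the rightmost branch of $c$ with the leftmost branch of $c'$, as in~\cite{LR98}.
On $\NN$, we set
\begin{equation}
    q(c_1, \dots, c_j) * q'(c'_1, \dots, c'_l) := (q q')(c_1, \dots, c_j * c'_1, \dots, c'_l).
\end{equation}
The map $\rho$ is multiplicative.

\begin{Lemma} \label{lem:algebras}
    The complexes $\BB$ and $\NN$ are differential graded associative algebras for $*$.
\end{Lemma}
\begin{proof}
    For three trees different from $\bot$, both bracketings of $c * c' * c''$ are equal, by
    induction on the degree, to
    \begin{equation} \label{equ:triple}
        p(c_0, \dots, c_k * c' * c'')
        + p'(c * c'_0, \dots, c'_l * c'')
        + p''(c * c' * c''_0, \dots).
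    \end{equation}
    Hence $\BB$ is associative, and therefore so is $\NN$.

    In $d(c * c')$, the contractions of two vertices coming from the same factor add up to $dc *
    c' + (-1)^{\deg c} c * dc'$. Indeed, the shuffles in which two consecutive vertices of a branch
    stay adjacent correspond to the shuffles of the contracted branch. Any other contraction joins
    a vertex $u$ of $c$ and a vertex $v$ of $c'$ which are adjacent in the shuffle. Exchanging $u$
    and $v$ in the shuffle leads to the same contracted tree, since $u \circ_{|u|} v = v \circ_1 u$
    in $\Op$. The signs are opposite, because the child is $v$ in one case and $u$ in the other.
    These terms cancel, so $d$ is a derivation of $\BB$.

    In $\NN$ there are also contractions into the base. The root of a term of $c_j * c'_1$ is the
    root $p$ of $c_j$ or the root $p'$ of $c'_1$. Contracting it gives the label $(q \circ_j
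    \iota(p))\, q'$ or $q\, (q' \circ_1 \iota(p'))$ by~\eqref{equ:concatenation}, and leaves the
    rest of the shuffle unchanged. These are the terms obtained by contracting in one factor before
    multiplying. The roots of the other subtrees are handled by~\eqref{equ:concatenation} in the
    same way.
\end{proof}

From now on we omit the symbol $*$. Let
\begin{equation}
    \beta := \mu(\bot, \bot) \in \BB,
    \qquad
    \theta := [\beta] \in \NN,
    \qquad
    \alpha := a(\bot, \bot) \in \NN.
\end{equation}
Their degrees are $1$, $1$, and $0$. For all $n, n' \in \NN$,
\begin{equation} \label{equ:theta}
    d\beta = 0,
    \qquad
    d\theta = \alpha,
    \qquad
    n \alpha n' = a(n, n').
\end{equation}
The arity of $n \alpha n'$ and of $n \theta n'$ is $|n| + |n'|$, and similarly for $\beta$.

\subsection{Three decompositions}

\subsubsection{Along the leftmost branch}
Let $v_1, \dots, v_r$ be the vertices met from the first leaf of a tree of $\BB$ to its root, and
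let $\widehat{u}_i$ be the label of $v_i$. Let $n_i \in \NN$ have base $u_i$ and carry the children
of $v_i$ other than the first. We denote the tree by $\langle n_1 | \cdots | n_r \rangle$, its
vertices being listed in the order $v_1, n_1, \dots, v_r, n_r$. This identifies $\BB$, as a graded
space, with $\bigoplus_{r \geq 0} \NN^{\otimes r}$, where the $r$-th summand has its degree raised
by $r$ and its arity raised by $1$.

Put $e_i := \sum_{j \leq i} (\deg n_j + 1)$. By~\eqref{equ:shift} and~\eqref{equ:theta},
\begin{equation} \label{equ:branch}
    d \langle n_1 | \cdots | n_r \rangle
    = - \sum_{i = 1}^{r} (-1)^{e_{i - 1}} \langle \cdots | d n_i | \cdots \rangle
    - \sum_{i = 1}^{r - 1} (-1)^{e_i} \langle \cdots | n_i \alpha n_{i + 1} | \cdots \rangle.
\end{equation}
In other words, consider the opening bracket and the bars as symbols of degree $1$. Then $d$ obeys
the Leibniz rule, kills the opening bracket, and sends each bar to $-\alpha$.

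\begin{Lemma} \label{lem:first}
    If $N$ is the Poincar\'e series of $\NN$, then $G = x / (1 - tN)$.
\end{Lemma}
\begin{proof}
    Let $d_0$ be the first sum of~\eqref{equ:branch}, with its sign. It obeys the Leibniz rule and
    kills the bars. Let $f$ be the linear map replacing each bar by the difference between a bar and
    $\theta$. For instance, $f \langle n | n' \rangle = \langle n | n' \rangle - \langle n \theta n'
    \rangle$. This map preserves arity and degree, and it is unitriangular with respect to the number
    of bars. Since $d\theta = \alpha$, the map $d_0$ sends the difference between a bar and $\theta$
    to $-\alpha$. Therefore $d_0 f = f d$, and $(\BB, d)$ is isomorphic to $(\BB, d_0)$. The K\"unneth
    formula gives $G = x \sum_{r \geq 0} (tN)^r$.
\end{proof}

\subsubsection{Along the binary vertex}
Let $\DD := \BB \beta \BB$, which is a subcomplex of $\BB$. We write $\bar{c}$ for the class of $c$
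in $\BB / \DD$.

\begin{Lemma} \label{lem:second}
    For any graded complement $\ZZ'$ of $\DD$ in $\BB$, the map
    \begin{equation} \label{equ:free}
        \bigoplus_{r \geq 1} \ZZ'^{\otimes r} \to \BB,
        \qquad
        c_1 \otimes \dots \otimes c_r \mapsto c_1 \beta c_2 \beta \cdots \beta c_r
    \end{equation}
    is bijective. Moreover, $\DD$ has a complement $\ZZ$ which is a subcomplex, and the Poincar\'e
    series $Z$ of $\ZZ$ satisfies $G = Z / (1 - tZ)$.
\end{Lemma}
\begin{proof}
    Define $\pi : \BB \to \BB \otimes (\BB / \DD)$ by $\pi(\bot) := 0$ and
    \begin{equation*}
        \pi \langle n_1 | \cdots | n_r \rangle
        := \langle n_1 | \cdots | n_{r - 1} \rangle \otimes \overline{\rho(n_r)}.
    \end{equation*}
    Thus $\pi$ kills the trees whose root is not binary, and sends $\mu(c_0, c_1)$, listed in the
    order $c_0, \mu, c_1$, to $c_0 \otimes \bar{c}_1$. Since $\rho(n \alpha n') = 0$,
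    Equation~\eqref{equ:branch} shows that $\pi$ is a chain map once its second factor is suspended.
    Hence $\ZZ := \ker \pi$ is a subcomplex.

    Let us compute $\pi(c \beta c')$ from~\eqref{equ:triple}. The terms whose root is the root of $c$
    contribute $0$, because the last child of this root lies in $\DD$. The term whose root is the
    vertex of $\beta$ contributes $c \otimes \bar{c}'$. The terms whose root is the root of $c'$
    contribute $0$ unless $c' = \mu(c'_0, c'_1)$, in which case they contribute $\pm (c \beta c'_0)
    \otimes \bar{c}'_1$, with $|c'_1| < |c'|$.

    Consider now $\kappa : \BB \otimes \ZZ' \to \DD$ defined by $\kappa(c \otimes c') := c \beta c'$.
    An induction on the arity of the right factor shows that $\kappa$ is surjective. By the previous
    computation, $\pi \kappa$ is unitriangular with respect to the arity of the right factor, so it is
    bijective. It follows that $\kappa$ and the restriction of $\pi$ to $\DD$ are both bijective.
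    Iterating the equality $\BB = \ZZ' \oplus \kappa(\BB \otimes \ZZ')$ gives~\eqref{equ:free}, and
    the bijectivity of $\pi$ on $\DD$ gives $\BB = \DD \oplus \ZZ$.

    For $\ZZ' = \ZZ$, the map~\eqref{equ:free} is an isomorphism of complexes after the insertion of
    $r - 1$ suspensions, because $d\beta = 0$. Hence $G = \sum_{r \geq 1} t^{r - 1} Z^r$.
\end{proof}

\subsubsection{Along the base}
The map $c \mapsto [c]$ does not commute with the differentials, so we begin by correcting it.

\begin{Lemma} \label{lem:lift}
    There is a chain map $\phi : \BB \to \NN$, preserving arity and degree, such that $\rho \phi(c) -
    c \in \DD$ for all $c \in \BB$.
\end{Lemma}
\begin{proof}
    For $c = \langle n_1 | \cdots | n_r \rangle$, let $c_{\leq k} := \langle n_1 | \cdots | n_k
    \rangle$, which has degree $e_k$, and set
    \begin{equation*}
        \phi(c) := \sum_{k = 0}^{r} [c_{\leq k}]\, (-\theta)\, n_{k + 1}\, (-\theta) \cdots
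        (-\theta)\, n_r.
    \end{equation*}
    The term $k = r$ is $[c]$, and $\rho$ sends the other ones into $\DD$. Contracting the root into
    the base gives, for $k \geq 1$,
    \begin{equation*}
        d [c_{\leq k}] = [d c_{\leq k}] + (-1)^{e_{k - 1}} [c_{\leq k - 1}]\, \alpha\, n_k.
    \end{equation*}
    In $d \phi(c)$, the contribution of this last term to the summand $k$ cancels the term obtained by
    differentiating the first factor $-\theta$ of the summand $k - 1$. Each remaining term
    differentiates some $n_i$, or turns into $-\alpha$ either a bar of $c_{\leq k}$ or a factor
    $-\theta$ other than the first. By~\eqref{equ:branch}, these are exactly the terms of $\phi(dc)$.
    The signs agree since a bar and $\theta$ have the same degree.
\end{proof}

\begin{Lemma} \label{lem:third}
    One has $N = P(Z, t)$.
\end{Lemma}
\begin{proof}
    We construct an isomorphism of complexes
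    \begin{equation*}
        \Psi : \bigoplus_{n \geq 1} \KK(n) \otimes \ZZ^{\otimes n} \to \NN.
    \end{equation*}
    Given $(A, q) \otimes c_1 \otimes \dots \otimes c_n$ with $q \in \Qp(j)$, let $\nu_i := \phi(c_b)\,
    \theta\, \phi(c_{b + 1})\, \theta \cdots \theta\, \phi(c_{b'})$, where $\{b, \dots, b'\}$ is the
    $i$-th block of $A$. There is one factor $\theta$ for each element of $A$. The image by $\Psi$ is
    $q(\nu_1, \dots, \nu_j)$, multiplied by the Koszul sign for moving these factors from the front to
    their places.

    By~\eqref{equ:theta}, differentiating a factor $\theta$ of $\nu_i = \nu \theta \nu'$ produces
    \begin{equation*}
        q(\dots, \nu \alpha \nu', \dots) = (q \circ_i a)(\dots, \nu, \nu', \dots),
    \end{equation*}
    which is the corresponding term of~\eqref{equ:koszul}. Since $\phi$ is a chain map, so is $\Psi$.

    Filter the source by the arity $j$ of $q$, and the target by the arity of the base. All the terms of
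    $q(\nu_1, \dots, \nu_j)$ have a base of arity at least $j$, and those with a base of arity $j$ add
    up to $q(\rho(\nu_1), \dots, \rho(\nu_j))$. Moreover,
    \begin{equation*}
        \rho(\nu_i) = \rho \phi(c_b)\, \beta \cdots \beta\, \rho \phi(c_{b'}).
    \end{equation*}
    By Lemma~\ref{lem:lift}, $\rho \phi$ maps $\ZZ$ bijectively onto a graded complement $\ZZ'$ of
    $\DD$. By~\eqref{equ:free}, $\Psi$ is therefore bijective on the associated graded spaces. The
    filtrations are finite in each arity, so $\Psi$ is bijective. The statement follows from the
    K\"unneth formula.
\end{proof}

\begin{Theorem} \label{thm:main}
    Let $\Qp$ be a concatenative operad and $a \in \Qp(2)$. The Poincar\'e series $G$ of the shift of
    $\Qp$ by $a$ is determined from the Poincar\'e series $P$ of $\KK(\Qp, a)$ by
    \begin{equation} \label{equ:main}
        G = x + t\,G\,P\left(\frac{G}{1 + tG}, t\right).
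    \end{equation}
\end{Theorem}
\begin{proof}
    Lemma~\ref{lem:first} gives $G = x + tGN$, Lemma~\ref{lem:third} gives $N = P(Z, t)$, and
    Lemma~\ref{lem:second} gives $Z = G / (1 + tG)$. The equation determines $G$ by induction on the
    power of $t$.
\end{proof}

Extracting the coefficients of $t$ and $t^2$, we find that generators and relations are counted by
\begin{equation} \label{equ:low_degrees}
    G_1 = x P_0,
    \qquad
    G_2 = x P_0^2 + x^2 (P_0 - x) P_0' + x P_1,
\end{equation}
where all series are evaluated at $x$.

\section{Quotients of cliff operads} \label{sec:quotients}
In this part, $\delta$ is unimodal with $\delta(1) = 0$, and $\Sf$ is a set of $\delta$-cliffs which
is closed by subword reduction and contains the word $0$.

\subsection{The general formula}
Let $\delta'(i) := \delta(i + 1)$ and $\Sf' := \{w : 0w \in \Sf\}$. The map $\delta'$ is unimodal.
Since $\mathrm{r}_\delta(0w) = 0\, \mathrm{r}_{\delta'}(w)$, the set $\Sf'$ is closed by subword
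reduction. For $w \in \Sf'$, let $\partial_i w \in \Sf'$ be obtained by erasing the $i$-th letter of
$w$ and applying $\mathrm{r}_{\delta'}$.

\begin{Theorem} \label{thm:quotients}
    The operad $\Cl_\Sf$ is the shift of $\Cl_{\Sf'}$ by $\E_0$, so that its Poincar\'e series
    satisfies~\eqref{equ:main}. In the Koszul complex, the map $q \mapsto q \circ_i \E_0$ is the pullback
    of functions along $\partial_i$.
\end{Theorem}
\begin{proof}
    For $\delta'$-cliffs $u$ and $v$, we have
    \begin{equation*}
        0u \ins_1 0v = 0\, v 0 u,
        \qquad
        0u \ins_{i + 1} 0v = 0\, (u \ins_i 0v).
    \end{equation*}
    A word $0w$ is a $\delta$-cliff if and only if $w$ is a $\delta'$-cliff. Hence $\E_{0u} \mapsto
    \widehat{\E}_u$ identifies $\Cl_\delta$ with the shift of $\Cl_{\delta'}$ by $\E_0$. Since $u \mapsto
    0u$ is an isomorphism of posets, $\F_{0u}$ is sent to $\widehat{\F}_u$. The identification therefore
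    passes to the quotients.

    If $u$ and $w$ are $\delta'$-cliffs, then $w \succcurlyeq u \ins_i 0$ if and only if $\partial_i w
    \succcurlyeq u$. Thus $\E_u \circ_i \E_0$ is the pullback of $\E_u$ along $\partial_i$, and the $\E_u$
    span $\Cl_{\Sf'}$.
\end{proof}

\subsection{Finiteness}
Combe and Giraudo asked when the relations of a cliff operad are finitely generated. For $\delta(1) = 0$,
Theorem~\ref{thm:quotients} settles this for all the quotients at once.

\begin{Theorem} \label{thm:finite}
    The following assertions are equivalent.
    \begin{enumerate}
        \item The operad $\Cl_\Sf$ is finitely generated.
        \item The operad $\Cl_\Sf$ has finitely many minimal relations.
        \item For all $k$, the space $H_k(\Cl_\Sf)$ is finite-dimensional.
    \end{enumerate}
\end{Theorem}
\begin{proof}
    It is clear that (3) implies (2). The three summands of $G_2$ in~\eqref{equ:low_degrees} have
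    nonnegative coefficients, so (2) implies that $P_0$ is a polynomial, which is (1).

    Assume (1). The maps $\circ_i \E_0$ turn $[n - 1] \mapsto \Cl_{\Sf'}(n)$ into a module over the
    category $\mathbf{OI}$ of finite ordered sets and increasing injections. This module is finitely
    generated since $P_0$ is a polynomial. Submodules of finitely generated $\mathbf{OI}$-modules are
    finitely generated~\cite[Section 7]{SS17}, so it has a resolution by finitely generated free modules.

    Formula~\eqref{equ:koszul} defines an exact functor on $\mathbf{OI}$-modules. For the free module on one
    generator of arity $1$, the complex $\KK(n)$ is the augmented chain complex of the simplex on $[n - 1]$,
    which is acyclic for $n \geq 2$. For one generator of arity $j$, we obtain the $j$-th tensor power of
    this complex. The Koszul homology of a free module is thus its space of generators. It follows that each
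    $P_k$ is a polynomial. By~\eqref{equ:main} and by induction, so is each $G_k$.
\end{proof}

\subsection{Simplicial complexes}
The following result shows that no count of words independent of the field can replace $P$ in general. It is
analogous to a well-known consequence of Hochster's formula for monomial ideals~\cite{Hoc77}.

\begin{Proposition} \label{prop:universal}
    Let $\delta := 0111\dots$ and let $\Delta$ be a simplicial complex on $[k]$. There is a family $\Sf$ such
    that $\Cl_\Sf$ is finitely generated and $\KK(2k + 1)$ contains the augmented cochain complex of $\Delta$,
    up to a regrading, as a direct summand. In particular, the Poincar\'e series of $\Cl_\Sf$ can depend on
    the characteristic of $\K$.
\end{Proposition}
\begin{proof}
    Let $\Sf'$ consist of the words on $\{0, 1\}$ with fewer than $k$ letters $1$, and of the words $0^{b_1} 1
    \cdots 0^{b_k} 1$ where $(b_1, \dots, b_k)$ is the indicator of a face of $\Delta$. This set is closed
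    under taking subwords and under lowering letters. Hence the $\E_w$ with $w \in \Sf'$ form a basis of
    $\Cl_{\Sf'}$, and $\E_w = 0$ for the other words. The $\E_{1^j}$ with $j \leq k$ generate this space under
    the insertion of zeros, so $P_0$ is a polynomial.

    Attach to $(A, \E_w)$ the word having zeros at the positions of $A$ and the letters of $w$ elsewhere. The
    differential preserves this word. In the summand of the word $(01)^k$, the zeros which are not in $A$ form
    a face of $\Delta$, and $d$ adds one vertex to this face. Up to a change of signs of the basis, this is the
    augmented cochain complex of $\Delta$.

    Take for $\Delta$ a triangulation of the real projective plane. All the summands are defined over
    $\mathbb{Z}$, so their Betti numbers in characteristic $2$ are at least those in characteristic $0$, and the
    inequality is strict for $\Delta$. Thus $P$ depends on the characteristic. So does $G$, since~\eqref{equ:main}
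    also determines $P$ from $G$.
\end{proof}

\section{Some particular cases} \label{sec:examples}
We now compute $P$ for two families of examples.

\subsection{Nilpotent associative operads}
Let $\delta := 000\dots$, let $k \geq 2$, and let $\Sf$ be the set of the words $0^j$ with $j < k$. Then
$\Cl_\Sf$ is the quotient of the nonsymmetric associative operad $\As$ by its components of arity greater than
$k$. Its bar complex is the cochain complex of the union of the faces of the associahedron whose trees have
vertices with at most $k$ children.

\begin{Proposition}
    The Poincar\'e series of $\As / \As_{>k}$ satisfies $G = x + t x G + t^2 G^{k + 1}$.
\end{Proposition}
\begin{proof}
    The complex $\KK(n)$ is the quotient of the augmented chain complex of the simplex on $[n - 1]$ spanned by
    the sets $A$ with $\# A \geq n - k + 1$. It is acyclic for $2 \leq n < k$. For $n \geq k$, its homology lies
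    in degree $n - k + 1$ and has dimension $\binom{n - 2}{k - 2}$. Hence $P = z + t z^k (1 - tz)^{1 - k}$.
    Substituting $z = G / (1 + tG)$ in~\eqref{equ:main} gives $x = z (1 - t^2 G^k)$, which is the stated equation.
\end{proof}

For instance, for $k = 3$, the coefficient of $x^5$ is $t^4 + 5 t^3$. This matches the boundary of the
three-dimensional associahedron with its six pentagons removed.

\subsection{Operads on hills}
From now on, $\delta$ is weakly increasing and $\delta(1) = 0$.

\subsubsection{Irreducible hills}
A position $j \geq 2$ of a nonempty $\delta$-hill $w$ is \emph{flat} if $w(j) = w(j - 1)$. Let $\lambda(w)$ be the
last flat position of $w$, with $\lambda(w) := 1$ if there is none. When $\lambda(w) \geq 2$, let $w^-$ be the word
obtained by erasing the letter at position $\lambda(w)$. We call $w$ \emph{irreducible} if $\lambda(w) = 1$ or if
$w^-$ is not a $\delta$-hill. For instance, the irreducible $\mathbf{2}$-hills of length $3$ are $003$, $004$, $012$,
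$013$, $014$, $023$, and $024$.

\begin{Proposition} \label{prop:hills}
    For the operad $\Hi_\delta$, one has
    \begin{equation} \label{equ:hills}
        P = \sum_g z^{\ell(g)} (1 - tz)^{1 - \lambda(g)},
        \qquad
        G = x + t \sum_g \frac{G^{\ell(g) + 1}}{(1 + tG)^{\ell(g) + 1 - \lambda(g)}},
    \end{equation}
    where both sums range over the irreducible $\delta$-hills.
\end{Proposition}
\begin{proof}
    Let us restore the initial $0$ and raise all positions by $1$. A basis element of $\KK(n)$ is then a set $A
    \subseteq \{2, \dots, n\}$ together with a $\delta$-hill $g$ written on the positions of $[n] \setminus A$. Fill each
    position of $A$ with a copy of the previous letter. This yields a $\delta$-hill $w$ of length $n$, and
    by~\eqref{equ:hill_composition} the differential does not change $w$. Hence $\KK(n)$ is the direct sum, over all such
    $w$, of the augmented chain complexes of
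    \begin{equation*}
        \Sigma_w := \{A : A \mbox{ is a set of flat positions whose erasure from $w$ leaves a $\delta$-hill}\}.
    \end{equation*}

    If $w$ has no flat position, then $\Sigma_w = \{\emptyset\}$ contributes one class of degree $0$. Otherwise, let $v
    := \lambda(w)$. The faces $A$ such that $A \cup \{v\} \in \Sigma_w$ span an acyclic subcomplex. Call the other faces
    \emph{critical}.

    Following the usual argument for shifted complexes~\cite{BK88}, we show that critical faces are maximal. A weakly
    increasing word is a $\delta$-hill as soon as the first occurrence of each value satisfies its bound, and first
    occurrences are never erased. Assume that $v \notin A$ and $A \cup \{p\} \in \Sigma_w$ with $p \notin A$. Since $p \leq
    v$, erasing $v$ instead of $p$ leaves each first occurrence at least as far to the right. Thus $A \cup \{v\} \in
    \Sigma_w$, and $A$ is not critical. The differential therefore vanishes on the quotient by the acyclic subcomplex, and
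    the critical faces index a basis of the homology.

    Let $g$ be obtained from $w$ by erasing a face $A$ which does not contain $v$. Then $v$ becomes the last flat position
    of $g$, and $A$ is critical exactly when $g$ is irreducible. So a basis element of the homology amounts to an
    irreducible hill $g$, together with any number of positions of $A$ inserted after each of its first $\lambda(g) - 1$
    letters. This gives $P$, and $G$ follows from~\eqref{equ:main}.
\end{proof}

\subsubsection{A minimal presentation}
For each nonempty $\delta$-hill $w$, define an expression $\Tt(w)$ by $\Tt(w) := \E_w$ if $w$ is irreducible, and by
\begin{equation}
    \Tt(w) := \Tt(w^-) \circ_{\lambda(w)} \E_0
\end{equation}
otherwise. By~\eqref{equ:hill_composition}, its value in $\Hi_\delta$ is $\E_w$.

\begin{Theorem} \label{thm:presentation}
    The $\E_g$ such that $g$ is irreducible form a minimal generating set of $\Hi_\delta$. A minimal generating family of the
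    relations is formed by the elements
    \begin{equation} \label{equ:relations}
        \E_g \circ_i \E_h - \Tt\bigl(\overline{g \ins_i h}\bigr),
    \end{equation}
    where $g$ and $h$ are irreducible, $i \in [\ell(g) + 1]$, and $h \ne 0$ or $i \leq \lambda(g)$.
\end{Theorem}
\begin{proof}
    The expressions $\Tt(w)$ show that these elements generate $\Hi_\delta$. By~\eqref{equ:hills}, $G_1 = \sum_g x^{\ell(g) +
    1}$, so the generating set is minimal.

    Grade the free operad on these generators by the number of vertices. By minimality, the ideal $\mathcal{I}$ of relations
    lies in degrees at least $2$, so $\mathcal{I}^+$ lies in degrees at least $3$. Call $\E_g \circ_i \E_h$ \emph{normal} if $h =
    0$ and $i > \lambda(g)$. Since $\lambda(w^-) < \lambda(w)$, any expression $\Tt(w)$ with two vertices is normal. Thus the
    quadratic part of~\eqref{equ:relations} is one nonnormal tree, minus possibly a normal one, and each nonnormal tree occurs
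    once. The elements~\eqref{equ:relations} are therefore linearly independent in $\mathcal{I} / \mathcal{I}^+$. They are counted
    by
    \begin{equation*}
        \sum_g (\ell(g) + 1)\, x^{\ell(g)}\, G_1 - \sum_g (\ell(g) + 1 - \lambda(g))\, x^{\ell(g) + 2}.
    \end{equation*}
    By~\eqref{equ:hills} this series is $G_2$, so they form a basis of $\mathcal{I} / \mathcal{I}^+$.
\end{proof}

For instance, $g = h = 0$ and $i = 1$ give the associativity of $\E_0$. For $\delta = \mathbf{1}$, the choice $g = h = 01$ and $i
= 3$ gives the nonhomogeneous relation $\E_{01} \circ_3 \E_{01} - (\E_{01} \circ_3 \E_0) \circ_4 \E_0$.

\subsubsection{On $m$-Dyck paths}
Let $T_m$ be the Fuss--Catalan series, defined by $T_m(y) = 1 + y\, T_m(y)^{m + 1}$.

\begin{Theorem} \label{thm:dyck}
    Let $m \geq 1$, $y := z / (1 - tz)$, $T := T_m(y)$, and $C := T_{m - 1}(z)$. For the operad $\Hi_\mathbf{m}$, one has
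    \begin{equation} \label{equ:dyck}
        P = z + \frac{(C^m - 1)(T - 1 + tz)}{C^m + t}.
    \end{equation}
    In particular, the Poincar\'e series of $\Hi_\mathbf{m}$ is algebraic.
\end{Theorem}
\begin{proof}
    Encode a hill $w$ by its heights $h_j := (j - 1)m - w(j)$. These satisfy $h_1 = 0$ and $0 \leq h_{j + 1} \leq h_j + m$, and the
    position $j + 1$ is flat exactly when $h_{j + 1} = h_j + m$. Call a position $j$ \emph{tight} if $h_j < m$. For $j \geq 2$, this
    means that $w(j) > \mathbf{m}(j - 1)$. Hence $w$ is irreducible exactly when no flat position follows its last tight position.

    Give to each nonempty hill the weight $y^{\lambda(w) - 1} z^{\ell(w) - \lambda(w) + 1}$. Let $\Omega$ be the sum of all these
    weights. By~\eqref{equ:hills}, $P$ is the sum of the weights of the irreducible hills.

    The possibly empty sequences of nonnegative integers with first term less than $k$ and increments less than $m$ are counted, by
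    length, by $C^k$. Indeed, both families of series satisfy $b_k = 1 + z \sum_{h < k} b_{h + m}$, and this system has a unique
    solution.

    Cut an irreducible hill before its last tight position. If this position is $1$, the hill is $0$. Otherwise, we obtain any
    nonempty hill, followed by any height $i < m$, followed by heights at least $m$ with increments less than $m$. After subtracting
    $m$, these last heights are counted by $C^i$. Since $C - 1 = z C^m$, we get
    \begin{equation} \label{equ:p_omega}
        P = z + \Omega\, z \sum_{i < m} C^i = z + \Omega\, (1 - C^{-m}).
    \end{equation}

    We compute $\Omega$ by the kernel method. For a possibly empty hill $p$, let $e(p)$ be the greatest height allowed for a next
    letter, and let $V(s) := \sum_p y^{\ell(p)} s^{e(p)}$. Cutting $w$ before $\lambda(w)$ leaves a hill $p$, a letter of height
    $e(p)$, and a sequence counted by $C^{e(p) + m}$. Hence $\Omega = z C^m V(C)$. Appending a letter to $p$ gives
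    \begin{equation*}
        V(s) = 1 + y s^m\, \frac{s V(s) - V(1)}{s - 1},
        \quad \mbox{that is,} \quad
        (s - 1 - y s^{m + 1})\, V(s) = s - 1 - y s^m V(1).
    \end{equation*}
    Setting $s = T$ yields $V(1) = T$. Setting $s = C$ then yields $(z - yC)\, V(C) = z - yT$. From $z = y(1 - tz)$, we have $yC - z =
    yz(C^m + t)$ and $yT - z = y(T - 1 + tz)$. Therefore $\Omega = C^m (T - 1 + tz) / (C^m + t)$, and~\eqref{equ:dyck} follows
    from~\eqref{equ:p_omega}. Since $P$ is algebraic, so is $G$ by~\eqref{equ:main}.
\end{proof}

With $\sigma := 1 - T_{m - 1}(x)^{-m}$, the series to be used in~\eqref{equ:low_degrees} are
\begin{equation}
    P_0 = x + \sigma (T_m - 1),
    \qquad
    P_1 = \sigma \left(x + x^2 T_m' - (1 - \sigma)(T_m - 1)\right).
\end{equation}
For instance, for $m = 2$,
\begin{align}
    G_1 &= x^2 + 2x^3 + 7x^4 + 29x^5 + 133x^6 + 654x^7 + 3383x^8 + 18179x^9 + \cdots, \\
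    G_2 &= x^3 + 6x^4 + 35x^5 + 206x^6 + 1231x^7 + \cdots.
\end{align}
These are the values listed in~\cite[Section 4.2.3]{CG21}.

\subsubsection{On Dyck paths}
For $m = 1$, the equation can be solved in closed form.

\begin{Theorem} \label{thm:schroder}
    For all $n \geq 2$ and $k \in [n - 1]$,
    \begin{equation}
        \dim H_k(\Hi_\mathbf{1})(n) = \frac{1}{n - 1} \binom{n - 1}{k - 1} \binom{2n - k - 3}{n - 2}.
    \end{equation}
    In particular, $\Hi_\mathbf{1}$ has $\binom{2n - 5}{n - 2}$ minimal relations in arity $n \geq 3$.
\end{Theorem}
\begin{proof}
    Here $C = 1 / (1 - z)$, so that $P = z (T + t) / (1 + t - tz)$. Substitute $z = G / (1 + tG)$, which amounts to $y = G$, and put $v
    := G\, T_1(G)$. Then $G = v - v^2$ and $P = (v + tG) / (1 + t + t^2 G)$. Since $1 + t + t^2 G = (1 + tv)(1 + t - tv)$, we obtain $1
    - tP = 1 / (1 + tv)$. Equation~\eqref{equ:main} becomes
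    \begin{equation*}
        G = x (1 + tv),
        \qquad
        v = x\, \frac{1 + tv}{1 - v}.
    \end{equation*}
    By Lagrange inversion, the coefficient of $x^{n - 1}$ in $v$ is $\frac{1}{n - 1}$ times the coefficient of $v^{n - 2}$ in $(1 + tv)^{n
    - 1} (1 - v)^{1 - n}$. Extracting the coefficient of $t^{k - 1}$ gives the result.
\end{proof}

The numbers of relations are $1, 3, 10, 35, 126, 462, \dots$, which is Sequence A001700, as conjectured in~\cite{CG21}. At $t = 1$ we have $v
= x + xv + v^2$, so the total dimensions of the homology in arities $2, 3, \dots$ are the large Schr\"oder numbers $1, 2, 6, 22, 90, \dots$.

\section*{Conclusion and open questions}
For all the quotients $\Cl_\Sf$ with $\delta(1) = 0$, the way in which generators compose has no influence on the Betti numbers beyond the
action of the single binary generator. This explains why the intricate relations observed in~\cite{CG21} can nevertheless be counted exactly.
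The following problems are not solved here.

\begin{enumerate}
    \item {\bf (Positive first letter)} --- When $\delta(1) > 0$, the operad $\Cl_\Sf$ can have several binary generators, and it is then
    not a shift. We do not know whether a formula holds for all $\Sf$, with $\As$ replaced by the suboperad generated in arity $2$.

    \item {\bf (Differential of the minimal model)} --- We have determined the generators of the minimal model of $\Hi_\mathbf{m}$, but its
    differential only on relations. Theorem~\ref{thm:schroder} suggests looking, when $m = 1$, for a complete formula in terms of Schr\"oder
    paths.

    \item {\bf (Algebraicity)} --- By~\eqref{equ:main}, $G$ is algebraic exactly when $P$ is. One can ask whether this holds for every $\Sf$
    as soon as $\delta$ is bounded.
\end{enumerate}

\end{document}
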